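# A short proof of local well-posedness for the periodic dispersion-generalized Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jöckel proved that $\partial_tu+\partial_xD^\alpha u=\partial_x(u^2)$, $0<\alpha<1$, is locally well-posed in $H^s(\mathbb T)$ for $s>\frac32-\alpha$. We give a short, self-contained proof, which also yields unconditional uniqueness. It consists of two energy estimates, both obtained at fixed time from pointwise symbol bounds and Young's convolution inequality. It uses no Bourgain spaces, Strichartz estimates or Littlewood–Paley decomposition, and does not assume the classical theory of smooth solutions.

## 1. Introduction

We consider real-valued solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of

$$
\partial_tu+Lu=\partial_x(u^2),\qquad u(0)=u_0, \tag{1}
$$

where $L=\partial_xD^\alpha$ has symbol $i\omega(\xi)$ and $\omega(\xi)=\xi|\xi|^\alpha$. Solutions are understood in the sense of distributions. We write $f=\sum_{\xi\in\mathbb Z}\hat f(\xi)e^{ix\xi}$ and $\langle\xi\rangle=\max(1,|\xi|)$, and we norm $H^r=H^r(\mathbb T;\mathbb R)$ by $\|f\|_r^2=\sum\langle\xi\rangle^{2r}|\hat f(\xi)|^2$.

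**Theorem 1.** *Let $0<\alpha<1$, $s>\frac32-\alpha$ and $R>0$. There is $T>0$ such that, for every $u_0\in H^s$ with $\|u_0\|_s\le R$, problem (1) has exactly one solution $u\in C([0,T];H^s)$. For every $r\ge s$, the map $u_0\mapsto u$ sends $\{u_0\in H^r:\|u_0\|_s\le R\}$ continuously into $C([0,T];H^r)$.*

In particular, smooth data give smooth solutions on $[0,T]$, and the $H^s$ flow is the continuous extension of the smooth flow. Thus Theorem 1 contains the main theorem of Jöckel [6].

### Previous results

Well-posedness for $s>\frac32$ is classical and does not use dispersion (Kato [7]). On the line, Linares, Pilod and Saut [10] reached $s>\frac32-\frac{3\alpha}8$, and Molinet, Pilod and Vento [11] reached $s>\frac32-\frac{5\alpha}4$. On the torus I know of two proofs covering the range of Theorem 1.

* Jöckel [6] uses short-time Fourier restriction spaces, bilinear and quadrilinear estimates in these spaces, three frequency-localized energy estimates, Kato's theorem and the Bona–Smith argument.
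* Molinet, Pilod and Vento [12] have the best known range, $s>s_\alpha$. Here $s_\alpha$ equals $\frac32-\frac{\alpha}{1-\alpha}$, $\frac32(1-\alpha)$ or $1-\frac{3\alpha}4$ for $\alpha$ in $(0,\frac13]$, $[\frac13,\frac23]$ or $[\frac23,1]$, respectively. Uniqueness is unconditional if also $s>\frac12$. Their proof combines modified energies with refined Strichartz estimates and sums of Bourgain spaces.

### What is new

The contribution of this paper is the proof. The statement of Theorem 1 is known, and we do not reach the exponents of [12]. There are three simplifications.

1. **No auxiliary function spaces.** For $s>\frac32-\alpha$, every error term can be bounded at fixed time by Sobolev norms.
2. **An exact cancellation for differences.** We measure the difference $v$ of two solutions by exactly $\sum|\xi|^{-1}|\hat v(\xi)|^2$. The time derivative of this quantity has a symbol proportional to $\operatorname{sgn}\xi_1+\operatorname{sgn}\xi_2$, which vanishes on the troublesome low–high interactions. After one cubic correction, all terms can be estimated in absolute value. This cancellation is lost if dyadic blocks are estimated separately, as in [6], or at another Sobolev index, as in [12]. Both papers therefore need a detailed analysis of quartic symbols for differences.
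3. **Shifted denominators.** In the cubic corrections we divide by $K+i\Omega$ instead of $i\Omega$, where $\Omega$ is the resonance function and $K$ is large. This makes the corrections small for large data, without frequency cutoffs or rescaling.

### Ideas taken from elsewhere

Cubic energy corrections come from [2, 4] and were applied to (1) in [3, 11, 12, 13]. The cancellation between pairs of quartic terms in Section 4 was found in [11] and is also used in [6]. Symmetrizing the full symbol follows [12]. The space $H^{-1/2}$ is used for linearized or difference equations in [5, 6, 13], and the sign identity in item 2 is the familiar one behind commutators with the Hilbert transform. Shifted denominators are a classical device in averaging theory [1]. Deducing continuity of the flow from weighted energies follows [8, 9]. No result from these works is used below.

## 2. Preliminaries

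Fix $\alpha$ and $s$ as in Theorem 1, and note that $s>\frac12$. Implicit constants depend only on $\alpha$ and the Sobolev exponents.

**Mean zero.** The mean of a solution is constant in time. For $c\in\mathbb R$, the transformation $u\mapsto u(t,x+2ct)+c$ is a bijection on solutions, and it is jointly continuous in $(c,u)\in\mathbb R\times C([0,T];H^r)$. Removing the mean does not increase $\|u_0\|_s$. We therefore assume that all data and solutions have mean zero.

**Convolution sums.** For nonnegative sequences $c_j$ on $\mathbb Z$, Young's inequality reads

$$
\sum_{\xi_1+\dots+\xi_k=0}\ \prod_{j=1}^kc_j(\xi_j)\le\|c_1\|_{\ell^2}\|c_2\|_{\ell^2}\prod_{j\ge3}\|c_j\|_{\ell^1}. \tag{2}
$$

Since $s>\frac32-\alpha$, the Cauchy–Schwarz inequality gives

$$
\sum_\xi\langle\xi\rangle^{1-\alpha}|\hat f(\xi)|\lesssim\|f\|_s. \tag{3}
$$

We also need the standard Sobolev product rule.

**Lemma 2.** *If $s_1+s_2+s_3>\frac12$ and $s_j+s_k\ge0$ for $j\ne k$, then*

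$$
\sum_{\xi_1+\xi_2+\xi_3=0}\ \prod_{j=1}^3|\hat f_j(\xi_j)|\lesssim\prod_{j=1}^3\|f_j\|_{s_j}.
$$

*In particular, $\|fh\|_\rho\lesssim\|f\|_\rho\|h\|_r$ if $r>\frac12$ and $|\rho|\le r$.*

*Proof.* By symmetry, consider the terms in which $|\xi_3|$ is smallest. There $\langle\xi_1\rangle\sim\langle\xi_2\rangle\ge\langle\xi_3\rangle$, so $1\lesssim\langle\xi_1\rangle^{s_1}\langle\xi_2\rangle^{s_2}\langle\xi_3\rangle^{-s_1-s_2}$. Apply (2) and the Cauchy–Schwarz bound $\|\langle\xi\rangle^{-s_1-s_2}\hat f_3\|_{\ell^1}\lesssim\|f_3\|_{s_3}$. The last assertion follows by duality, using the exponents $(\rho,r,-\rho)$. ∎

**Resonances.** Let $\Gamma_k$ be the set of $k$-tuples of nonzero integers with sum zero. On $\Gamma_3$ put

$$
\Omega=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3),\qquad \mu=\min_j|\xi_j|,\qquad M=\max_j|\xi_j|.
$$

Up to order and a common sign, a triple in $\Gamma_3$ equals $(\mu,M-\mu,-M)$, with $\mu\le M/2$. Hence

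$$
|\Omega|=M^{1+\alpha}-(M-\mu)^{1+\alpha}-\mu^{1+\alpha}\ge\mu(M^\alpha-\mu^\alpha)\ge(1-2^{-\alpha})\mu M^\alpha .
$$

For every $K\ge1$ it follows that

$$
|K+i\Omega|\gtrsim K+\mu M^\alpha. \tag{4}
$$

**The corrected energy.** For a symbol $a$ on $\Gamma_3$, let

$$
\Lambda_a(f_1,f_2,f_3)=\sum_{\Gamma_3}a(\xi_1,\xi_2,\xi_3)\,\hat f_1(\xi_1)\hat f_2(\xi_2)\hat f_3(\xi_3).
$$

**Lemma 3.** *Let $\partial_tf_j+Lf_j=F_j$ on $[0,T]$ for $j=1,2,3$, with all Fourier coefficients continuous in time. Let $E\ge0$ be a Lipschitz function with $E'=\Lambda_a(f_1,f_2,f_3)$. For $K\ge1$ set*

$$
b=\frac a{K+i\Omega},\qquad B=\Lambda_b(f_1,f_2,f_3),
$$

$$
Z=\Lambda_b(F_1,f_2,f_3)+\Lambda_b(f_1,F_2,f_3)+\Lambda_b(f_1,f_2,F_3).
$$

*Assume that the series for $E'$ and the three series in $Z$ converge absolutely, with bounds uniform in $t$. If $|B|\le E/2$ and $|Z|\le CE$ on $[0,T]$, then*

$$
E(t)\le3e^{(K+2C)t}E(0).
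$$

*Proof.* Since $|b|\le|a|$ and $|\Omega b|\le|a|$, Fubini's theorem shows that $B$ is Lipschitz and can be differentiated term by term almost everywhere. The identity $-i\Omega b=Kb-a$ gives

$$
(E+B)'=KB+Z.
$$

The function $\mathcal E=E+\operatorname{Re}B$ lies between $E/2$ and $3E/2$, so $\mathcal E'\le(K+2C)\mathcal E$. Apply Gronwall's inequality. ∎

## 3. Differences of solutions

**Proposition 4.** *For each $R>0$ there is $\lambda>0$ with the following property. If $u_1,u_2\in C([0,T];H^s)$ solve the equation in (1) and $\|u_j(t)\|_s\le R$ on $[0,T]$, then*

$$
\|u_1(t)-u_2(t)\|_{-1/2}^2\le3e^{\lambda t}\|u_1(0)-u_2(0)\|_{-1/2}^2 .
$$

*Proof.* The functions $v=u_1-u_2$ and $w=u_1+u_2$ satisfy

$$
\partial_tv+Lv=\partial_x(vw),\qquad \partial_tw+Lw=\partial_x(u_1^2+u_2^2).
$$

Let $E=\|v\|_{-1/2}^2=\sum_{\xi\ne0}|\xi|^{-1}\hat v(\xi)\hat v(-\xi)$. Differentiating, and then symmetrizing in the two copies of $v$, we find

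$$
E'=2i\sum_{\xi\neq0}\operatorname{sgn}(\xi)\,\hat v(-\xi)\,\widehat{vw}(\xi)=\Lambda_a(v,v,w),\qquad a=-i(\operatorname{sgn}\xi_1+\operatorname{sgn}\xi_2).
$$

These series converge absolutely, with bounds uniform in $t$, by (3).

The symbol $a$ vanishes unless $\xi_1$ and $\xi_2$ have the same sign. In that case $M=|\xi_3|$ and $|\xi_1\xi_2|\le\mu M$. By (4), the symbol $b=a/(K+i\Omega)$ therefore satisfies

$$
|b|\lesssim\frac{|\xi_3|^{1-\alpha}}{|\xi_1||\xi_2|}\qquad\text{and}\qquad|b|\le\frac2K. \tag{5}
$$

The geometric mean of these two bounds, together with (2) and (3), gives

$$
|B|=|\Lambda_b(v,v,w)|\lesssim K^{-1/2}RE.
$$

Choose $K$, depending on $R$, so that $|B|\le E/2$.

Since $b$ is symmetric in $\xi_1,\xi_2$,

$$
Z=2\Lambda_b\big(\partial_x(vw),v,w\big)+\Lambda_b\big(v,v,\partial_x(u_1^2+u_2^2)\big).
$$

Put $\sigma=s-1+\alpha>\frac12$. Take absolute values term by term and insert the first bound in (5). Lemma 2, with exponents $(-\frac12,\frac12,\sigma)$ for the first sum and $(\frac12,\frac12,\sigma-1)$ for the second, gives

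$$
|Z|\lesssim\|vw\|_{-1/2}\|v\|_{-1/2}\|w\|_s+\|v\|_{-1/2}^2\|u_1^2+u_2^2\|_s\lesssim R^2E.
$$

The last step uses the product rule in Lemma 2. Lemma 3 now applies. ∎

## 4. The a priori estimate

We prove the estimate for a regularized equation, which will also give existence. For $\varepsilon>0$ let $\partial_\varepsilon$ be the Fourier multiplier with symbol $ip(\xi)$, where $p(\xi)=\xi/(1+\varepsilon^2\xi^2)$. Consider

$$
\partial_tu+Lu=\partial_\varepsilon(u^2). \tag{6}
$$

For $r\ge s$ and $N\ge0$ define

$$
E_{r,N}(f)=\sum_{\xi\ne0}m(\xi)|\hat f(\xi)|^2,\qquad m(\xi)=|\xi|^{2r}\frac{\xi^2}{N^2+\xi^2}.
$$

For $f$ of mean zero, $E_{r,0}(f)=\|f\|_r^2$. For large $N$, the quantity $E_{r,N}(f)$ controls the high-frequency tail of $f$.

**Proposition 5.** *For $r\ge s$ and $R>0$ there is $\lambda(r,R)>0$, independent of $\varepsilon$ and $N$, with the following property. If $u\in C([0,T];H^r)$ solves (6) and $\|u(t)\|_s\le R$ on $[0,T]$, then*

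$$
E_{r,N}(u(t))\le3e^{\lambda(r,R)t}E_{r,N}(u(0)).
$$

*Proof.* Let $g=pm$, which is an odd function. Uniformly in $\varepsilon$ and $N$, for real $\xi\ne0$,

$$
|p(\xi)|\le|\xi|,\qquad|p'(\xi)|\le1,\qquad|g^{(k)}(\xi)|\lesssim|\xi|^{1-k}m(\xi)\quad(k=0,1,2). \tag{7}
$$

Indeed, for $\xi>0$ the function $g$ is a product of powers of $\xi$, $1+\varepsilon^2\xi^2$ and $N^2+\xi^2$, and each such power $h$ satisfies $|\xi^kh^{(k)}|\lesssim h$.

We also have $m(\xi)\lesssim m(\eta)$ whenever $|\xi|\le3|\eta|$. In particular, if $\xi_1,\xi_2$ are the two entries of largest modulus of a tuple in $\Gamma_3$ or $\Gamma_4$, then

$$
m(\xi_1)\sim m(\xi_2). \tag{8}
$$

**Step 1: the cubic term.** Let $E=E_{r,N}(u)$. Differentiating and symmetrizing gives

$$
E'=2i\sum_{\xi\ne0} g(\xi)\,\hat u(-\xi)\,\widehat{u^2}(\xi)=\Lambda_a(u,u,u),\qquad a=-\tfrac{2i}3\big(g(\xi_1)+g(\xi_2)+g(\xi_3)\big).
$$

For fixed $\varepsilon$ the function $p$ is bounded. Hence $\partial_\varepsilon(u^2)\in C([0,T];H^r)$, and every multilinear symbol in this proof is $O_\varepsilon(\max_j|\xi_j|^{2r})$. By (2) and (3), all the series converge absolutely, with bounds uniform in $t$. This justifies the differentiations and rearrangements.

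By (7) and the mean value theorem,

$$
|a|\lesssim|g(\mu)|+|g(M)-g(M-\mu)|\lesssim\mu\,m(M).
$$

By (4), the symmetric symbol $b=a/(K+i\Omega)$ then satisfies

$$
|b|\lesssim\frac{\mu\,m(M)}{K+\mu M^\alpha}\le m(M)\min\big(M^{-\alpha},K^{-\alpha/2}\big). \tag{9}
$$

For the bound by $K^{-\alpha/2}$, distinguish the cases $\mu\le\sqrt K$ and $\mu>\sqrt K$. Now (2), (3) and (8) give

$$
|B|=|\Lambda_b(u,u,u)|\lesssim K^{-\alpha/2}RE.
$$

Choose $K$, depending on $r$ and $R$, so that $|B|\le E/2$.

**Step 2: the quartic term.** Put $q(\xi,\eta)=p(\xi+\eta)\,b(\xi,\eta,-\xi-\eta)$, with $q=0$ when $\xi+\eta=0$. Expanding $u^2$ and symmetrizing,

$$
Z=3\Lambda_b\big(u,u,\partial_\varepsilon(u^2)\big)=-\frac i2\sum_{\Gamma_4}Q\prod_{j=1}^4\hat u(\xi_j),\qquad Q=\sum_{1\le j<k\le4}q(\xi_j,\xi_k).
$$

The symbol $Q$ is symmetric. We claim that

$$
|Q|\lesssim m(\xi_1)\,|\xi_3|^{1-\alpha}\qquad\text{if }|\xi_1|\ge|\xi_2|\ge|\xi_3|\ge|\xi_4|. \tag{10}
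$$

Given the claim, (2), (3) and (8) yield

$$
|Z|\lesssim E\,\big\||\xi|^{1-\alpha}\hat u\big\|_{\ell^1}\|\hat u\|_{\ell^1}\lesssim R^2E,
$$

and Lemma 3 proves the proposition.

**Step 3: proof of (10).** Let $n=|\xi_1|$. By (7) and (9),

$$
|q(\xi_j,\xi_k)|\lesssim m(n)\,|\xi_j+\xi_k|^{1-\alpha}.
$$

This proves (10) if $n\le4|\xi_3|$. It also handles $q(\xi_1,\xi_2)$ and $q(\xi_3,\xi_4)$ in every case, because $|\xi_1+\xi_2|=|\xi_3+\xi_4|\le2|\xi_3|$.

Suppose then that $n>4|\xi_3|$. The remaining four terms form two pairs $q(\xi_1,\eta)+q(\xi_2,\eta)$, where $(\eta,\zeta)$ denotes $(\xi_3,\xi_4)$ or $(\xi_4,\xi_3)$. Consider the triples

$$
\tau=(\xi_1,\ \eta,\ -\xi_1-\eta),\qquad\tau'=(\xi_1+\zeta,\ \eta,\ \xi_2).
$$

Both lie in $\Gamma_3$, and both have $\mu=|\eta|$ and $M\sim n$. Since $\xi_2+\eta=-(\xi_1+\zeta)$, the function $p$ is odd, and $b$ is symmetric,

$$
q(\xi_1,\eta)+q(\xi_2,\eta)=\big[p(\xi_1+\eta)-p(\xi_1+\zeta)\big]b(\tau)+p(\xi_1+\zeta)\big[b(\tau)-b(\tau')\big]. \tag{11}
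$$

Let $h$ be $g$ or $\omega$. The sum of $h$ over the entries of $\tau$, minus its sum over the entries of $\tau'$, equals

$$
h(\xi_1)-h(\xi_1+\eta)-h(\xi_1+\zeta)+h(\xi_1+\eta+\zeta)=\int_0^\eta\!\!\int_0^\zeta h''(\xi_1+y+z)\,dz\,dy.
$$

The argument of $h''$ has modulus between $n/2$ and $3n/2$. Therefore

$$
|a(\tau)-a(\tau')|\lesssim|\eta\zeta|\,m(n)\,n^{-1},\qquad|\Omega(\tau)-\Omega(\tau')|\lesssim|\eta\zeta|\,n^{\alpha-1}.
$$

By (9) and (4), we have $|b(\tau)|\lesssim m(n)n^{-\alpha}$ and $|K+i\Omega(\tau')|\gtrsim|\eta|n^\alpha$. Hence

$$
|b(\tau)-b(\tau')|=\left|\frac{a(\tau)-a(\tau')-ib(\tau)\big(\Omega(\tau)-\Omega(\tau')\big)}{K+i\Omega(\tau')}\right|\lesssim|\zeta|\,m(n)\,n^{-1-\alpha}.
$$

By (7), both terms on the right of (11) are now bounded by a constant times

$$
|\xi_3|\,m(n)\,n^{-\alpha}\le m(n)|\xi_3|^{1-\alpha}.
$$

This proves (10). ∎

## 5. Proof of Theorem 1

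**Uniqueness** follows from Proposition 4.

**Existence.** Choose $T>0$ with $3e^{\lambda(s,2R)T}<4$. Let $r\ge s$, and let $u_0\in H^r$ satisfy $\|u_0\|_s\le R$.

The space $H^r$ is an algebra by Lemma 2, the operator $\partial_\varepsilon$ is bounded on it, and $e^{-tL}$ is a strongly continuous group of isometries. Picard iteration in Duhamel's formula therefore gives a maximal solution $u^\varepsilon\in C([0,T_\varepsilon);H^r)$ of (6) with datum $u_0$. It is real and has mean zero, and its $H^r$ norm is unbounded if $T_\varepsilon<\infty$.

Let $t\le T$ and $t<T_\varepsilon$. If $\|u^\varepsilon\|_s\le2R$ on $[0,t]$, then Proposition 5, applied to $E_{s,0}$, gives $\|u^\varepsilon(t)\|_s<2R$. By continuity, $\|u^\varepsilon\|_s<2R$ on all of $[0,T]\cap[0,T_\varepsilon)$. Proposition 5, applied to $E_{r,0}$, then bounds $\|u^\varepsilon\|_r$ on this interval. Hence $T_\varepsilon>T$.

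Since $|\xi|^{2r}\le2m(\xi)$ for $|\xi|>N$, Proposition 5 also gives

$$
\sup_{0\le t\le T}\ \sum_{|\xi|>N}|\xi|^{2r}|\hat u^\varepsilon(t,\xi)|^2\le C\,E_{r,N}(u_0), \tag{12}
$$

with $C$ independent of $\varepsilon$, $N$ and $u_0$. The right-hand side tends to $0$ as $N\to\infty$, by dominated convergence.

By (6), each coefficient satisfies $|\partial_t\hat u^\varepsilon(t,\xi)|\le2R|\omega(\xi)|+4R^2|\xi|$. The Arzelà–Ascoli theorem and a diagonal argument give a sequence $\varepsilon\to0$ along which every coefficient converges uniformly on $[0,T]$. By (12), $u^\varepsilon$ converges in $C([0,T];H^r)$ along this sequence.

Call the limit $u$. Passing to the limit in the time-integrated equation for each Fourier coefficient shows that $u$ solves (1). It inherits (12) and the bound $\|u(t)\|_s\le2R$.

**Continuous dependence.** Let $u_{0,k}\to u_0$ in $H^r$ with $\|u_{0,k}\|_s\le R$, and let $u_k$ and $u$ be the corresponding solutions. For $N\ge1$, use Proposition 4 on the frequencies $|\xi|\le N$ and (12) on the others. This gives

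$$
\sup_{0\le t\le T}\|u_k(t)-u(t)\|_r^2\le C'\Big(N^{2r+1}\|u_{0,k}-u_0\|_{-1/2}^2+E_{r,N}(u_{0,k})+E_{r,N}(u_0)\Big),
$$

with $C'$ independent of $k$ and $N$. As $k\to\infty$, the right-hand side tends to $2C'E_{r,N}(u_0)$. Letting $N\to\infty$ completes the proof. ∎

**Remark (other dispersion relations).** The proof uses only three properties of $\omega$:

* it is real and odd;
* it is $C^2$ on $|\xi|\ge1$, with $|\omega''(\xi)|\lesssim|\xi|^{\alpha-1}$;
* it satisfies (4).

Because $K\ge1$, the bound (4) holds as soon as $|\Omega|\gtrsim\mu M^\alpha$ for all sufficiently large $M$. Theorem 1 therefore holds, with the same proof, for the wider class of symbols described in the introduction of [6], which includes the capillary Whitham equation.
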